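# Long-time Fourier series for the Calogero–Painlevé II system: Riemann–Hilbert approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the tau function of a generic solution of the $N$-particle Calogero–Painlevé II system is a convergent Fourier series over $\mathbb Z^N$, and we find its long-time asymptotics to all orders. The structure constants are explicit products of Barnes functions. The higher coefficients are rational functions of the monodromy exponents, and the first of them is computed for every $N$. The case $N=1$ is the conjectured asymptotic series for the Painlevé II tau function.

## 1. Introduction

It was conjectured in [1, 2] that the tau function of the homogeneous Painlevé II equation behaves, as $t\to-\infty$, like a Fourier series whose terms are integer shifts of one asymptotic series. Iorgov and Zhuravlov [3] approached this conjecture by the nonlinear steepest descent method [4, 5]. They reduced the Riemann–Hilbert (RH) problem to a factorization on two circles and gave a perturbative scheme for solving it. Its second order reproduces the leading terms of three Fourier modes. In the recent paper [6] the parameters of such series are expressed through Stokes data for the inhomogeneous equation. It is noted there that each finite truncation can be justified by dominant balance, while the complete expansions remain conjectural.

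The goal of this paper is to prove the complete expansion, and to do so for any number of interacting particles. The multi-particle Painlevé II system was introduced by Takasaki [7]. Its isomonodromic description is due to Bertola, Cafasso and Rubtsov [8], see also [9]. The asymptotic results known to us for this system and for the matrix Painlevé II equation concern special families of solutions [10, 11, 12]. We treat the generic $2N$-parameter family.

For $N>1$ the leading coefficient of the linear problem has repeated eigenvalues, and all particles oscillate with the same leading frequency. The external parametrix is then no longer diagonal. We build it from generalized hypergeometric functions, which also serve as parametrices in [13]. It is responsible for the interaction factor in the structure constants.

To pass from the RH expansion to the Fourier series we use quasi-periodicity of the tau function extended to monodromy data. This idea is taken from the work of Iorgov, Iwaki, Lisovyy and Zhuravlov on Painlevé I [14], and the extension itself goes back to [15, 1, 16]. We combine it with asymptotics on tori of monodromy data that move with time, chosen so that a prescribed Fourier mode dominates.

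The paper is organized as follows. Section 2 introduces the system and states the result. Section 3 describes the RH problem and its parametrices, and section 4 solves it for large time. In section 5 we construct the tau function as a function of monodromy, and in section 6 we prove the theorem. Section 7 lists what remains open. Three technical arguments are placed in appendices.

## 2. Calogero–Painlevé II system and its linear problem

### 2.1. The system and its Hamiltonian

Fix $N\ge1$ and $\theta,g\in\mathbb C$ with $Ng\notin\mathbb Z$. We consider the equation

$$W_{tt}=2W^3+tW,\qquad W=\begin{pmatrix}0&u\\ v&0\end{pmatrix},\tag{1}$$

with $N\times N$ blocks $u,v$. Its tau function is defined by

$$\partial_t\log\tau=H=\tfrac12\operatorname{tr}\,(W_t^2-tW^2-W^4).\tag{2}$$

The matrix $\Lambda=[W,W_t]=\operatorname{diag}(\Lambda_1,\Lambda_2)$ is conserved. We impose

$$\Lambda_2=-\theta I,\qquad \operatorname{rank}\,(\Lambda_1-(\theta+g)I)=1.\tag{3}$$

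Since $\operatorname{tr}\Lambda=0$, the block $\Lambda_1$ is diagonalizable, with eigenvalues $\theta+g$ (repeated $N-1$ times) and $\theta+g-Ng$. For $N=1$ the parameter $g$ plays no role. The choice $\theta=0$, $u=iq$, $v=-iq$ then gives the equation $q_{tt}=2q^3+tq$ and the tau function of [3].

When $u$ is invertible, the matrices $Q=u_tu^{-1}$ and $P=uv$ satisfy

$$Q_t=2P-Q^2+t,\qquad P_t=PQ+QP+\theta,\qquad [P,Q]=\Lambda_1-\theta .\tag{4}$$

Conversely, $u$ and $v$ are recovered from $u_t=Qu$ and $v=u^{-1}P$. By the reduction described in [8], the eigenvalues of $Q$ obey the Calogero–Painlevé II system

$$\ddot q_j=2q_j^3-2tq_j+1+2\theta-\sum_{k\ne j}\frac{8g^2}{(q_j-q_k)^3},\tag{5}$$

and

$$H=\frac14\sum_j\big[(q_j^2-t)^2-\dot q_j^2+4\theta q_j\big]+\sum_{j\ne k}\frac{g^2}{(q_j-q_k)^2}.$$

The standard normalization of [7, 8] uses the time $-2^{1/3}t$ and the positions $2^{-1/3}q_j$.

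### 2.2. Isomonodromic formulation

Put $\Sigma=\operatorname{diag}(I,-I)$. Equation (1) is the compatibility condition of $\Phi_z=A\Phi$ and $\Phi_t=B\Phi$, where

$$A=-i(4z^2+t+2W^2)\Sigma+4zW+2i\Sigma W_t,\qquad B=-iz\Sigma+W.\tag{6}$$

Superscripts $\mathrm d$ and $\mathrm o$ will denote block diagonal and block off-diagonal parts. The formal gauge transformation by the matrix

$$I-\frac{i\Sigma W}{2z}+\frac{W_t}{4z^2}+\frac{i\Sigma(tW+W^3)}{8z^3}+\dots,$$

whose non-constant terms are block off-diagonal, brings $A$ to the block diagonal form

$$-i(4z^2+t)\Sigma+\frac{\Lambda}{z}+\frac{i\Sigma(W_t^2-tW^2-W^4)}{2z^2}+\dots$$

The eigenvalues of $\Lambda_1$ do not differ by nonzero integers. Hence there is a unique formal solution

$$\Phi\simeq\Psi z^\Lambda e^{\Theta},\qquad \Psi=I+\sum_{k\ge1}\psi_kz^{-k},\qquad \Theta=-i\Big(\frac{4z^3}3+tz\Big)\Sigma,\tag{7}$$

and its first coefficients give

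$$W=2i\Sigma\psi_1^{\rm o},\qquad W_t=4(\psi_2^{\rm o}-\psi_1^{\rm o}\psi_1^{\rm d}),\qquad H=i\operatorname{tr}\Sigma\psi_1 .\tag{8}$$

### 2.3. The tau function at large time ($t\to-\infty$)

For $\nu\in\mathbb C^N$ write $\nu_j^\pm=\nu_j\pm\theta/2$, $\nu_{jk}=\nu_j-\nu_k$ and $p_k=\sum_j\nu_j^k$. We call $\nu$ *admissible* if

$$\nu_j^\pm\notin\mathbb Z\ \text{ for all } j,\qquad \nu_{jk}\notin\mathbb Z,\quad \nu_{jk}+g\notin\mathbb Z\ \text{ for all } j\ne k.\tag{9}$$

Define

$$Z_0(\nu,s)=C(\nu)\,e^{ip_1s}s^{\kappa-p_2},\qquad s=\tfrac43(-t)^{3/2},\qquad \kappa=\frac{N\theta^2}{12}+\frac{N(N-1)g^2}{6},\tag{10}$$

$$C(\nu)=6^{-p_2}e^{i\pi p_2/2}\prod_{j}G(1+\nu_j^+)G(1+\nu_j^-)\prod_{j\ne k}\frac{G(1+\nu_{jk}+g)}{G(1+\nu_{jk})},\tag{11}$$

where $G$ is the Barnes function. Generic solutions and their monodromy parameters $(\nu,\rho)$ are defined in section 3.1.

**Theorem.** *There is a function $Z(\nu,t)$, holomorphic for admissible $\nu$ and all $t\in\mathbb C$, with the following properties.*

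*(i) The tau function of a generic solution with parameters $(\nu,\rho)$ is, up to a constant factor,*

$$\tau(t)=\sum_{n\in\mathbb Z^N}e^{in\cdot\rho}\,Z(\nu+n,t).\tag{12}$$

*The series converges absolutely and locally uniformly on the whole $t$-plane.*

*(ii) As $s\to\infty$ with $|\arg s|\le\pi/8$, locally uniformly in $\nu$,*

$$Z(\nu,t)\simeq Z_0(\nu,s)\Big(1+\sum_{k\ge1}\frac{B_k(\nu)}{s^k}\Big).\tag{13}$$

*The $B_k$ are rational functions of $\nu$, polynomial if $N=1$, and each is obtained by finitely many algebraic operations. In particular,*

$$B_1(\nu)=-\frac i{36}\sum_{j=1}^N\nu_j\big(68\nu_j^2+2-9\theta^2-36(N-1)g^2\big).\tag{14}$$

*(iii) Choose the representative with $|\operatorname{Re}\nu_j|\le1/2$. For every integer $L\ge2$, as $t\to-\infty$, the function (12) satisfies*

$$\tau(t)=\sum_{|n_1|,\dots,|n_N|\le L}e^{in\cdot\rho}Z_0(\nu+n,s)\Big(1+\sum_{k=1}^{L^2-2}\frac{B_k(\nu+n)}{s^k}\Big)+O\big(Z_0(\nu,s)\,s^{1-L^2}\big).\tag{15}$$

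Part (iii) includes the boundary $|\operatorname{Re}\nu_j|=1/2$, where several modes have the same size, and it remains valid at the zeros of $\tau$.

For $N=1$, formulas (10), (11) and (14) agree with the expansions proposed in [1, 2, 6]. At $\theta=0$ they give $C=6^{-\nu^2}e^{i\pi\nu^2/2}G(1+\nu)^2$ and $B_1=-i\nu(34\nu^2+1)/18$.

## 3. The Riemann–Hilbert problem

### 3.1. Stokes data and their coordinates

Let $\Omega_k$, $k=0,\dots,6$, be the sectors $|\arg z-(k-1)\pi/3|\le\pi/6$. By the standard theory of irregular singular points [17], the equation $\Phi_z=A\Phi$ has a unique entire solution $\Phi_k$ with the asymptotics (7) in $\Omega_k$. This asymptotics persists for $|\arg z-(k-1)\pi/3|<\pi/3$. We have $\Phi_{k+1}=\Phi_kS_k$ with $t$-independent matrices

$$S_{2j}=\begin{pmatrix}I&s_{2j}\\0&I\end{pmatrix},\qquad S_{2j+1}=\begin{pmatrix}I&0\\ s_{2j+1}&I\end{pmatrix},\qquad S_0S_1\cdots S_5=e^{2\pi i\Lambda}.\tag{16}$$

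The RH problem asks for an entire $\Phi_0$ such that $\Phi_0S_0\cdots S_{k-1}=(I+O(z^{-1}))z^\Lambda e^\Theta$ in each $\Omega_k$. It has at most one solution.

A solution of the RH problem yields a solution of (1). Indeed, Liouville's theorem gives $\Phi_t\Phi^{-1}=-iz\Sigma+W$ with $W=i[\Sigma,\psi_1]$. It also shows that $\Phi_z\Phi^{-1}$ is the polynomial part of $-i(4z^2+t)\Xi$, where $\Xi=\Psi\Sigma\Psi^{-1}$. The relations $\Xi^2=I$ and $\Xi_t=[B,\Xi]$ force

$$\Xi=\Sigma+\frac{iW}{z}+\frac{\Sigma(W^2-W_t)}{2z^2}+\dots,$$

which reproduces (6).

If $I+s_0s_1$ is invertible, then (16) allows the block triangular factorizations

$$S_0S_1=S_LM_+S_U,\qquad S_3S_4=S_U'M_-S_L'.\tag{17}$$

Here $S_L,S_L'$ are lower unipotent, $S_U,S_U'$ are upper unipotent, and

$$M_+=\operatorname{diag}\big(I+s_0s_1,(I+s_1s_0)^{-1}\big),\qquad M_-=\operatorname{diag}\big((I+s_4s_3)^{-1},I+s_3s_4\big).$$

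The cyclic relation in (16) determines $s_2$ and $s_5$ and reduces to

$$M_+M_-=e^{2\pi i\Lambda},\qquad S_US_2S_U'=I.\tag{18}$$

We call a solution *generic* if the eigenvalues of $I+s_1s_0$ are $e^{2\pi i\nu_j^+}$ for an admissible $\nu$. Write $\hat\nu=\operatorname{diag}(\nu_j)$, and similarly for other vectors. Introduce the invertible Cauchy matrix

$$K_{jk}=\frac{e^{i\pi\nu_{kj}}\sin\pi g}{\sin\pi(\nu_{kj}+g)}.\tag{19}$$

**Lemma 1.** *After a constant block diagonal conjugation, which does not change $H$, the Stokes data of a generic solution are*

$$s_0=\hat y,\qquad s_1=\hat y^{-1}(e^{2\pi i\hat\nu^+}-I),\qquad s_3=K^{-1},\qquad s_4=K(e^{2\pi i\hat\nu^-}-I)\tag{20}$$

*with $y\in(\mathbb C^*)^N$. Conversely, for any admissible $\nu$ and any such $y$, these data satisfy $M_+M_-=e^{2\pi i\Lambda}$ for a unique $\Lambda$ obeying (3).*

*Proof.* The lower block of (18) reads $I+s_3s_4=e^{-2\pi i\theta}(I+s_1s_0)$. By (9), the blocks $s_0,s_1,s_3,s_4$ are invertible. Conjugate so that $s_1s_0$ is diagonal and $s_0=I$, and put $K'=s_3^{-1}$.

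The upper block of (18) says that $e^{2\pi i\hat\nu^+}K'-e^{2\pi i(\theta+g)}K'e^{2\pi i\hat\nu^-}$ has rank one. The entries of this matrix are $K'_{jk}e^{2\pi i\nu_j^+}(1-e^{2\pi i(\nu_{kj}+g)})$. Hence $K'$ differs from $K$ by invertible diagonal factors on both sides. A diagonal conjugation removes them and gives (20).

Conversely, for the data (20) the upper block of $M_+M_-$ is $e^{2\pi i(\theta+g)}I$ plus a matrix of rank one, and its determinant is $e^{2\pi iN\theta}$. Since $Ng\notin\mathbb Z$, it has a unique logarithm with the required spectrum. ∎

We define $\rho$ by

$$e^{i\rho_j}=-\frac{y_j}{2\pi}\,e^{-2\pi i(\nu_j+\theta)}\prod_{l\ne j}\frac{\sin\pi(\nu_{jl}+g)}{\sin\pi\nu_{jl}}.\tag{21}$$

In the homogeneous scalar case $y=-s_3^2$, and (21) is the parameter used in [3].

The matrices (20), the matrix $\Lambda$ and the relation (21) are all unchanged under $\nu\mapsto\nu+n$, $n\in\mathbb Z^N$. Therefore **the solution $W(t;\nu,y)$ is periodic in $\nu$**. Note also that $\Lambda$ does not depend on $y$.

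The next statement is a form of Malgrange's theorem. It is proved in Appendix A.

**Lemma 2.** *The set of $(t,\nu,y)$ for which the RH problem is solvable is open, and the solution is holomorphic there. If the problem is solvable at $t_0$, then $\exp\int_{t_0}^tH\,dt$ extends to an entire function of $t$, locally holomorphic in $(\nu,y)$. This function vanishes exactly where the problem is not solvable.*

### 3.2. Deformation of the Stokes graph

Let $|\arg s|<\pi/4$, $z=(-t)^{1/2}\lambda$ and $\xi_\pm=\pm\lambda-\frac12$. Then

$$\Theta=\tfrac s2\,\phi\,\Sigma,\qquad \phi=-i\big(2\lambda^3-\tfrac32\lambda\big)=\pm\tfrac i2\mp i(3\xi_\pm^2+2\xi_\pm^3).\tag{22}$$

Four curves on which $\phi-\phi(\frac12)$ is real leave the saddle point $\frac12$. They go to infinity in the directions $\pm\pi/6$ and $\pm\pi/2$. Their mirror images leave $-\frac12$. The eight curves cut the plane into three right regions, three left regions and a central one.

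From now on $\Phi$ denotes the piecewise function equal to $\Phi_0,\Phi_1,\Phi_2$ in the right regions and to $\Phi_3,\Phi_4,\Phi_5$ in the left regions, counted counterclockwise. In the central region it equals the matrix $\Phi_*$ which, by (17) and (18), satisfies

$$\Phi_*=\Phi_2S_U^{-1}=\Phi_3S_U'=\Phi_0S_LM_+,\qquad \Phi_5=\Phi_*M_-S_L'.\tag{23}$$

Apart from the factors $M_\pm$, each jump is a unipotent matrix $S$ such that $e^\Theta Se^{-\Theta}$ tends to $I$ along the corresponding curve.

### 3.3. External parametrix

Introduce

$$f_j^\pm=\prod_{l\ne j}\Big(1\pm\frac g{\nu_{jl}}\Big),\qquad \mathcal C_{jk}=\frac{g}{\nu_{kj}+g},\tag{24}$$

$$c_j^+=\frac{\pi g}{\sin\pi g}\prod_{l=1}^N\frac{\Gamma(1+\nu_{lj})}{\Gamma(1+\nu_{lj}+g)},\qquad c_j^-=\prod_{l=1}^N\frac{\Gamma(1+\nu_{lj}-g)}{\Gamma(1+\nu_{lj})}.\tag{25}$$

Set $K_+=I$ and $K_-=\operatorname{diag}(K,I)$. We write $\hat\nu^\pm\Sigma$ for $\operatorname{diag}(\hat\nu^\pm,-\hat\nu^\pm)$.

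**Lemma 3.** *There are an invertible block diagonal function $Y_D(\lambda)$, branched only at $\pm\frac12$ and $\infty$, and a constant block diagonal matrix $\mathcal G$. Both are independent of $y$ and $s$, and the lower block of $Y_D$ is diagonal. In the upper half-plane, with $0<\pm\arg\xi_\pm<\pi$,*

$$Y_DK_\pm=\Pi_\pm(\xi_\pm)\,\Delta_\pm\,\xi_\pm^{\pm\hat\nu^\pm\Sigma},\qquad \mathcal GY_D=(I+O(\lambda^{-1}))\lambda^\Lambda\quad(\lambda\to\infty).\tag{26}$$

*Here $\Pi_\pm(\xi)$ are holomorphic and invertible for $|\xi|<1$, and*

$$\begin{aligned}\Pi_+(0)&=I,&\Delta_+&=\operatorname{diag}(\hat c^+,I),\\ \Pi_-(0)&=\operatorname{diag}(\mathcal C,I),\qquad&\Delta_-&=\operatorname{diag}(e^{i\pi\theta}\hat c^-,e^{-i\pi\theta}I).\end{aligned}\tag{27}$$

*The Taylor coefficients of $\Pi_\pm^{\pm1}$, for all choices of signs, are rational in $\nu$, and polynomial if $N=1$. Moreover, $(\mathcal C^{-1})_{jj}=f_j^+f_j^-$.*

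The proof is in Appendix B. By (26), the monodromies of $Y_D$ around $\pm\frac12$ are $M_\pm$. We continue $Y_D$ from the upper half-plane into the central region across the segment $(-\frac12,\frac12)$. We continue it into the right and left regions across the outer parts of the real axis. By (23), the factors $M_\pm$ then disappear from the jumps of $\Phi e^{-\Theta}Y_D^{-1}$.

### 3.4. Parametrices at the saddle points

The scalar model is the Weber system

$$\partial_\zeta Y=\begin{pmatrix}-i\zeta/2&i\beta\\-\mu/\beta&i\zeta/2\end{pmatrix}Y,\qquad Y\simeq m(\zeta;\mu,\beta)\,\zeta^{\mu\sigma_3}e^{-i\zeta^2\sigma_3/4}.\tag{28}$$

Here

$$m=I+\sum_{k\ge1}\frac{m_k}{\zeta^{k}},\qquad m_1=\begin{pmatrix}0&\beta\\-i\mu/\beta&0\end{pmatrix}.$$

The $m_k$ are polynomial in $\mu$. They are diagonal for even $k$ and off-diagonal for odd $k$. The parameter $\beta$ enters only through conjugation by $\beta^{\sigma_3/2}$.

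Let $Y_k$ be the solution with this asymptotics for $|\arg\zeta-(k-1)\pi/2|<\pi/2$. Then

$$Y_1=Y_0\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad Y_2=Y_1\begin{pmatrix}1&0\\a&1\end{pmatrix},$$

where

$$1+ab=e^{2\pi i\mu},\qquad \beta=\beta(\mu,b):=\frac{b\,\Gamma(1+\mu)}{\sqrt{2\pi}}\,e^{i\pi(1-2\mu)/4}.\tag{29}$$

These are the classical connection formulas for the parabolic cylinder functions $D_{\mu-1}(e^{i\pi/4}\zeta)$ and $D_{-\mu}(e^{-i\pi/4}\zeta)$, which form the second row of $Y_1$ up to constants, see [5]. By the cyclic relation, the other two Stokes matrices are the inverses of the triangular factors of the product of these two, as in (17).

Let $\mathbf Y^+$ be the direct sum of the piecewise models with $(\mu,b)=(\nu_j^+,y_j)$. Let $\mathbf Y^-$ be the same sum with $(\mu,b)=(\nu_j^-,1)$. The $j$-th model occupies the rows and columns $j$ and $N+j$. Put

$$\zeta_\pm=\sqrt{6s}\,\xi_\pm\sqrt{1+2\xi_\pm/3},\qquad \Sigma_1=\begin{pmatrix}0&I\\I&0\end{pmatrix}.$$

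By (20), the functions

$$\begin{aligned}\Phi^+&=\Pi_+\Delta_+(\xi_+/\zeta_+)^{\hat\nu^+\Sigma}e^{is\Sigma/4}\,\mathbf Y^+(\zeta_+),\\ \Phi^-&=\Pi_-\Delta_-(\xi_-/\zeta_-)^{-\hat\nu^-\Sigma}e^{-is\Sigma/4}\,\Sigma_1\mathbf Y^-(\zeta_-)\Sigma_1K_-^{-1}\end{aligned}\tag{30}$$

have the same jumps as $\Phi$ in the discs $D_\pm=\{|\xi_\pm|<\frac14\}$.

## 4. The RH problem on two circles

### 4.1. Expansion to all orders

A diagonal conjugation collects all the oscillations and all the dependence on $y$ into $N$ variables. Put $T=\operatorname{diag}(I,\hat d)$, where

$$d_j=\frac{\beta(\nu_j^-,1)}{c_j^-}\,e^{-2\pi i\theta}(6s)^{-\nu_j^-}e^{is/2},\qquad X_j=\beta(\nu_j^+,y_j)\,c_j^+d_j\,(6s)^{-\nu_j^+}e^{is/2}.\tag{31}$$

Thus $X_j$ is a constant multiple of $y_je^{is}s^{-2\nu_j}$, while $T$ is independent of $y$. From (24) and (25),

$$f_j^+f_j^-\,\frac{c_j^+}{c_j^-}=\prod_{l\ne j}\frac{\Gamma(\nu_{lj})^2}{\Gamma(\nu_{lj}+g)\Gamma(\nu_{lj}-g)}.$$

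Use $G(1+x)=\Gamma(x)G(x)$, the reflection formula and (21). With $e_j$ the $j$-th unit vector, we obtain

$$-\frac{f_j^+f_j^-X_j}{6s}=e^{i\rho_j}\,\frac{Z_0(\nu+e_j,s)}{Z_0(\nu,s)}.\tag{32}$$

Let $\hat\Phi$ be equal to $\Phi^\pm$ in $D_\pm$ and to $Y_De^\Theta$ elsewhere. The original problem is equivalent to an RH problem for

$$R=T^{-1}\mathcal G^{-1}(-t)^{-\Lambda/2}\,\Phi\,\hat\Phi^{-1}T,\qquad R(\infty)=I.\tag{33}$$

This function jumps only on the two circles and on the parts of the eight curves outside them. On the circles $R_{\rm out}=R_{\rm in}J_\pm$. Since $T$ commutes with $\Pi_\pm$, formulas (30) and (31) give

$$J_+\simeq E_+\,m(\zeta_+;\hat\nu^+,\hat X)\,E_+^{-1},\qquad J_-\simeq E_-\,\Sigma_1m(\zeta_-;\hat\nu^-,I)\Sigma_1\,E_-^{-1},\tag{34}$$

where $E_\pm=\Pi_\pm(1+2\xi_\pm/3)^{\mp\hat\nu^\pm\Sigma/2}$. Hence $J_\pm\simeq I+\sum_kJ_\pm^{(k)}(6s)^{-k/2}$. Each $J_\pm^{(k)}$ is meromorphic in $D_\pm$, with a pole only at the centre.

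For large $s_*$ define the domain

$$\mathcal D_\nu=\{(s,y):\ |s|>s_*,\ \ |\arg s|<\pi/4,\ \ \tfrac14<|X_j|<4\}.$$

**Proposition 4.** *(a) For every admissible $\nu$ and every $y$, the RH problem is solvable for some $t$.*

*(b) It is solvable in $\mathcal D_\nu$, where $R\simeq I+\sum_kR^{(k)}(6s)^{-k/2}$ uniformly. Denote the coefficients inside the discs by $R_\pm^{(k)}$, with $R_\pm^{(0)}=I$. Then*

$$F_\pm^{(k)}=\sum_{l=1}^kR_\pm^{(k-l)}J_\pm^{(l)},\qquad R^{(k)}=[F_+^{(k)}]+[F_-^{(k)}],\qquad R_\pm^{(k)}=R^{(k)}-F_\pm^{(k)},\tag{35}$$

*where $[\,\cdot\,]$ is the principal part at the centre of the disc. The estimates are locally uniform in $\nu$.*

*Proof.* Suppose that $|X_j|^{\pm1}\le|s|^{1-\epsilon}$ for some $\epsilon\in(0,1)$. On the eight curves, (31) shows that the factors $e^{\pm is/2}$ and $y_j^{\pm1}$ in the jumps combine with $d_j^{\pm1}$ into quantities bounded by powers of $|s|$. These jumps are therefore $I+O(e^{-c|s|(1+|\lambda|^3)})$.

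Now replace $d_j$ by $d_j|X_j|^{-1/2}$. The last arguments of $m$ in (34) then have moduli $|X_j|^{1/2}$, so $J_\pm=I+O(|s|^{-\epsilon/2})$. The small norm theorem [4, 5] gives solvability for large $|s|$.

For (a), choose a real $\gamma$ such that no number $2\operatorname{Re}\nu_j+\gamma$ is an odd integer. By periodicity we may shift $\nu$ so that $|2\operatorname{Re}\nu_j+\gamma|<1$ for all $j$. Along $s=\sigma+i\gamma\log\sigma$ we have $|X_j|\asymp\sigma^{-2\operatorname{Re}\nu_j-\gamma}$, so the previous argument applies.

For (b), no change of $d_j$ is needed. The matrices defined by (35) satisfy the jump relations order by order. The ratio of $R$ to the sum truncated at order $k$ has jumps $I+O(|s|^{-(k+1)/2})$ on the circles and exponentially small jumps on the curves. The same theorem bounds this ratio and its coefficients at $\lambda=\infty$, as in [18]. ∎

By induction, $R^{(k)}$ is a Laurent polynomial in $X$ with coefficients rational in $\nu$ (polynomial if $N=1$). It is block diagonal for even $k$ and block off-diagonal for odd $k$. All the functions are holomorphic in $(s,y)$, so their expansions can be differentiated on slightly smaller domains.

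### 4.2. The first two orders

Write $R=I+R_1/\lambda+R_2/\lambda^2+\dots$, and put $\hat H=\partial_s\log\tau=-\frac12(-t)^{-1/2}H$. The determinants of the two blocks of $Y_D$ show that the $1/\lambda$ coefficient in (26) contributes $-2p_1$ to the trace with $\Sigma$. Hence (8) gives

$$\hat H=ip_1-\tfrac i2\operatorname{tr}\Sigma R_1,\qquad W=2i(-t)^{1/2}\Sigma R_1^{\rm o},\qquad W_t=-4t\,(R_2^{\rm o}-R_1^{\rm o}R_1^{\rm d}).\tag{36}$$

The last two equalities hold up to a common conjugation by $(-t)^{\Lambda/2}\mathcal GT$. This matrix does not depend on $y$, so it drops out of every trace used below.

The residues of $J_\pm^{(1)}$ at $\lambda=\pm\frac12$ are

$$\varepsilon_+=\begin{pmatrix}0&\hat X\\-i\hat\nu^+\hat X^{-1}&0\end{pmatrix},\qquad \varepsilon_-=\begin{pmatrix}0&i\mathcal C\hat\nu^-\\-\mathcal C^{-1}&0\end{pmatrix}.\tag{37}$$

Since $R^{(1)}=\varepsilon_+/(\lambda-\frac12)+\varepsilon_-/(\lambda+\frac12)$, we get

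$$W=\frac{i(-t)^{-1/4}}{\sqrt2}\big[\Sigma(\varepsilon_++\varepsilon_-)+O(s^{-1})\big],\qquad W_t=\frac{(-t)^{1/4}}{\sqrt2}\big[\varepsilon_+-\varepsilon_-+O(s^{-1})\big].\tag{38}$$

We shall need the trace

$$V=\operatorname{tr}\Sigma\varepsilon_+\varepsilon_-=-\sum_j\big(f_j^+f_j^-X_j+\nu_j^+\nu_j^-X_j^{-1}\big).\tag{39}$$

By (35), the $1/\lambda$ coefficient of $R^{(2)}$ is

$$\varepsilon_-\varepsilon_+-\varepsilon_+\varepsilon_-+\sum_\pm\big(\operatorname{Res}J_\pm^{(2)}-J_{\pm,0}^{(1)}\,\varepsilon_\pm\big),$$

where $J^{(1)}_{\pm,0}$ is the constant Laurent coefficient. The first two terms contribute $-2V$ to the trace with $\Sigma$.

The remaining terms contribute a quantity independent of $X$. This is clear at $-\frac12$. At $\frac12$, the trace $\operatorname{tr}\Sigma J_+^{(2)}$ involves only the diagonal matrix $m_2$. Further, $J_{+,0}^{(1)}=-\frac13\varepsilon_++[E_+'(0),\varepsilon_+]$, so that

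$$\operatorname{tr}\Sigma J_{+,0}^{(1)}\varepsilon_+=\operatorname{tr}\Sigma\big(2E_+'(0)-\tfrac13\big)\varepsilon_+^2,$$

and $\varepsilon_+^2=-i\operatorname{diag}(\hat\nu^+,\hat\nu^+)$. We conclude that

$$\hat H=ip_1+\frac1s\Big(\frac{iV}6+\eta_1\Big)+O(s^{-2}),\tag{40}$$

with $\eta_1$ independent of $X$.

*Remark.* Generic solutions fill an open dense set of initial data $(t,Q,P)$ of (4). Indeed, condition (9) is the non-vanishing of a holomorphic function of these data. The space of pairs $(Q,P)$ modulo conjugation is the Calogero–Moser space, which is connected [19]. The function is not identically zero, because (38) shows that the solutions just constructed have $\det u\not\equiv0$.

## 5. Dependence of the tau function on monodromy

Fix $\nu$ and let $\delta$ be the differential in $y$, so that $\delta X_j=iX_j\,d\rho_j$. Following [1, 16], consider on the solvability locus the form

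$$\omega=H\,dt+\operatorname{tr}W_t\,\delta W+\delta\big(\tfrac23tH-\tfrac13\operatorname{tr}WW_t\big).\tag{41}$$

Like $W$, it is unchanged by integer shifts of $\nu$.

Let $\mathcal L=\frac12\operatorname{tr}(W_t^2+tW^2+W^4)$. Equation (1) implies

$$H=\mathcal L+\partial_t\big(\tfrac23tH-\tfrac13\operatorname{tr}WW_t\big),\qquad \delta\mathcal L=\partial_t\operatorname{tr}W_t\,\delta W.$$

Hence $d\omega=\operatorname{tr}\delta W_t\wedge\delta W$, and this two-form does not depend on $t$.

From (37) we have $\operatorname{tr}\varepsilon_+\Sigma\,\delta\varepsilon_+=2\sum_j\nu_j^+d\rho_j$ and $\operatorname{tr}\varepsilon_-\Sigma\,\delta\varepsilon_+=\delta V$. Up to $O(s^{-1})$, formulas (38) and (40) then give in $\mathcal D_\nu$

$$\operatorname{tr}W_t\delta W=i\sum_j\nu_j^+d\rho_j-\tfrac i2\delta V,\qquad \delta\big(\tfrac23tH\big)=\delta(s\hat H)=\tfrac i6\delta V,\qquad \operatorname{tr}WW_t=-iV.$$

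The terms with $\delta V$ cancel in (41), and

$$\omega=\hat H\,ds+\sum_j\big(i\nu_j^++O(s^{-1})\big)\,d\rho_j.\tag{42}$$

By (36), each remainder has a complete expansion in integer powers of $1/s$. Its coefficients are Laurent polynomials in $X$, rational in $\nu$.

**Proposition 5.** *For each admissible $\nu$ there is a holomorphic function $\tau_\nu(t,y)$ on $\mathbb C\times(\mathbb C^*)^N$, unique up to a constant factor, such that*

$$d\log\tau_\nu=\omega-i\sum_j\nu_j^+d\rho_j.\tag{43}$$

*Moreover, with nonzero constants $\gamma_j(\nu)$,*

$$\tau_\nu=\gamma_j(\nu)\,e^{i\rho_j}\,\tau_{\nu+e_j}.\tag{44}$$

*Proof.* We first show that $d\omega=0$. The coefficients of $d\omega$ in the basis $d\rho_j\wedge d\rho_k$ do not depend on $t$. By Proposition 4(a) and Lemma 2, they are holomorphic on all of $(\mathbb C^*)^N$. Expand one of them as $\sum_na_ny^n$.

Apply (42) with $\nu+m$ in place of $\nu$, where $m\in\mathbb Z^N$. For real $s$, it shows that the sum is $O(s^{-1})$ on a torus with $|y_j|\asymp s^{2\operatorname{Re}\nu_j+2m_j}$. Therefore

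$$a_n=O\big(s^{-1-2n\cdot(\operatorname{Re}\nu+m)}\big).$$

Taking for $m$ a large multiple of $n$ and letting $s\to\infty$, we get $a_n=0$.

Next, near any $y$ choose a time $t_0$ at which the problem is solvable. Integrate (43) in $y$ at $t=t_0$, and multiply by $\exp\int_{t_0}^tH\,dt$. By Lemma 2 this gives a solution of (43) that is entire in $t$. Such local solutions differ by constant factors, so they glue to a function on the universal cover of $\mathbb C\times(\mathbb C^*)^N$.

The multiplier of this function under $\rho_j\mapsto\rho_j+2\pi$ is the exponential of a period of the closed form (43). Compute this period on a cycle lying in $\mathcal D_\nu$ at fixed $s$. It is independent of $s$, and it is $O(s^{-1})$ by (42). So it vanishes, and $\tau_\nu$ is single-valued.

Finally, (44) follows from (43) and the periodicity of $\omega$. ∎

## 6. Assembling the Fourier series

Let $\langle F\rangle$ denote the constant term of the Laurent expansion of $F$ in $y$ at fixed $s$. In $\mathcal D_\nu$ it is the mean over the torus $|X_j|=1$. The operation $\langle\,\cdot\,\rangle$ commutes with $\partial_s$.

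### 6.1. Normalization and proof of part (ii)

By Proposition 4, $\langle\hat H\rangle\simeq\sum_{k\ge0}\eta_ks^{-k}$ with coefficients rational in $\nu$. Appendix C shows that

$$\eta_0=ip_1,\qquad \eta_1=\kappa-p_2,\qquad \eta_2=\frac i{36}\big(68p_3+(2-9\theta^2-36(N-1)g^2)p_1\big).\tag{45}$$

The periods of (43) vanish, so $\log\tau_\nu$ is single-valued in $\mathcal D_\nu$. Also $\partial_s\langle\log\tau_\nu\rangle=\langle\hat H\rangle$. We can therefore fix the free constant in $\tau_\nu$ by requiring

$$\langle\log\tau_\nu\rangle=\log Z_0(\nu,s)+O(s^{-1}).$$

The non-constant part of $\log\tau_\nu$ is determined by its $\rho$-derivatives, which are given by (42) and (43). We obtain, uniformly on a slightly smaller domain,

$$\tau_\nu\simeq Z_0(\nu,s)\exp\sum_{k\ge1}\frac{\ell_k(X)}{s^k}.\tag{46}$$

The $\ell_k$ are Laurent polynomials with coefficients rational in $\nu$, and $\langle\ell_k\rangle=-\eta_{k+1}/k$. All estimates are locally uniform in $\nu$, so $\tau_\nu$ is holomorphic in $\nu$ on this domain. By Lemma 2, this extends to all $t$.

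Now define

$$Z(\nu,t)=\langle\tau_\nu\rangle.\tag{47}$$

Averaging (46) gives (13), with $B_k$ equal to the coefficient of $s^{-k}X^0$ in the exponential. It is computed in finitely many steps from (35), (36) and (41). In particular $B_1=\langle\ell_1\rangle=-\eta_2$, which is (14).

### 6.2. Proof of part (i)

We must show that $\gamma_j(\nu)=1$ in (44). Differentiate the logarithm of (46) in $s$ and compare with (40). Since $\partial_sX_j=(i+O(s^{-1}))X_j$, the coefficient of $X_j$ in $\ell_1$ equals $-f_j^+f_j^-/6$.

By (46) and (32), the coefficient of $e^{i\rho_j}$ in $\tau_\nu$ is then

$$Z_0(\nu+e_j,s)\big(1+O(s^{-1})\big).$$

By (44), the same coefficient equals $\gamma_j(\nu)Z(\nu+e_j,t)$. Part (ii) now gives $\gamma_j(\nu)=1$.

Thus $\tau_\nu=e^{in\cdot\rho}\tau_{\nu+n}$ for every $n\in\mathbb Z^N$. The coefficient of $e^{in\cdot\rho}$ in $\tau_\nu$ is therefore $Z(\nu+n,t)$. So (12) is the Laurent series of a function holomorphic on $\mathbb C\times(\mathbb C^*)^N$, and it converges as stated. By Lemma 1 and (43), its sum is the tau function of the given solution.

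### 6.3. Proof of part (iii)

Let $s$ be real. For $n\in\mathbb Z^N$, let $m$ be the nearest point of the cube $[-L,L]^N$. Then

$$Z(\nu+n,t)=\big\langle e^{-i(n-m)\cdot\rho}\,\tau_{\nu+m}\big\rangle.$$

Take this mean over the torus $|X_j|=1$ in $\mathcal D_{\nu+m}$. There $|\tau_{\nu+m}|\le2|Z_0(\nu+m,s)|$ and $|e^{i\rho_j}|\asymp s^{2\operatorname{Re}\nu_j+2m_j}$. Only finitely many $m$ occur. Hence, with $c$ independent of $n$ and $s$,

$$|Z(\nu+n,t)|\le c\,|Z_0(\nu,s)|\prod_jc^{|n_j|}s^{-\alpha_j},\qquad \alpha_j=2n_j\operatorname{Re}\nu_j+n_j^2-(n_j-m_j)^2.$$

For $|n_j|\le L$ we have $\alpha_j\ge0$. For $|n_j|>L$ we have $\alpha_j\ge(L-1)|n_j|$. Summing geometric series, the terms of (12) outside the cube total $O(Z_0(\nu,s)s^{1-L^2})$.

Inside the cube $Z_0(\nu+n,s)=O(Z_0(\nu,s))$, and we apply (13) to each term. This proves (15) and completes the proof of the theorem. ∎

## 7. Discussion

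We have obtained the complete long-time series for the Calogero–Painlevé II tau function, with explicit structure constants and a bound on the remainder. The symmetry $W(t)\mapsto\varpi W(\varpi t)$, $\varpi^3=1$, carries the result to the rays $\arg t=\pm\pi/3$.

Several cases are not covered. On the other three special rays, even the one-particle series has a different form [2, 6], and a different steepest descent analysis is needed. Together with the present result, such an analysis would open the way to a multi-particle version of the connection formulas of [6]. We have also excluded non-admissible $\nu$ and the resonant couplings $Ng\in\mathbb Z$.

The coefficients $B_k$ with $k\ge2$ are given here by a recursion. It would be interesting to find a closed formula for them. The last product in (11) has the form of the one-loop factor of a gauge theory with adjoint matter, which suggests looking for such a formula among instanton sums.

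## Appendix A. Proof of Lemma 2

We use the determinant construction of Segal and Wilson [20]. Let $(t,\nu,y)$ vary in a compact set, with $t$ in an arbitrarily large disc. For large $\varrho$, the matrices $z^\Lambda e^\Theta S_ke^{-\Theta}z^{-\Lambda}$ are close to $I$ on the parts $|z|\ge\varrho$ of the six rays separating the sectors.

The RH problem with only these jumps therefore has a solution $\Psi^\infty=I+\psi_1^\infty/z+\dots$. It has unit determinant and is holomorphic in the parameters. By (16), the function

$$J=\Psi^\infty z^\Lambda e^\Theta(S_0\cdots S_{k-1})^{-1},\qquad z\in\Omega_k,$$

is single-valued and holomorphic for $|z|>\varrho$.

The full RH problem is equivalent to a factorization $J=J_{\rm out}\Phi_0$ on the circle $|z|=2\varrho$. Here $J_{\rm out}=I+j_1/z+\dots$ is holomorphic and invertible outside the circle, and $\Phi_0$ is so inside. Such a factorization exists exactly when the Toeplitz operator $T_J=\mathsf P_+J$ on the Hardy space is invertible [21]. This proves openness and holomorphy. It also gives $\psi_1=\psi_1^\infty-j_1$.

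The function $\mathcal B=J_tJ^{-1}$ is holomorphic for $|z|>\varrho$ and equals $-iz\Sigma+O(1)$ at infinity. Consequently

$$\partial_tT_J=T_{\mathcal B}T_J+\mathcal K,\qquad \mathcal Kf=-i\Sigma\,(Jf)_{-1},$$

where $(\cdot)_{-1}$ is the coefficient of $z^{-1}$. The operator $\mathcal K$ has finite rank.

Let $\mathcal U$ solve $\mathcal U_t=T_{\mathcal B}\,\mathcal U$ with $\mathcal U(t_0)=1$. Then $\partial_t(\mathcal U^{-1}T_J)=\mathcal U^{-1}\mathcal K$ is of trace class. So the Fredholm determinant

$$\mathcal W=\det\big(\mathcal U(t)^{-1}T_J(t)\,T_J(t_0)^{-1}\big)$$

is defined and holomorphic. It vanishes exactly where $T_J$ is not invertible.

For a constant vector $c$ we have $T_J^{-1}c=\Phi_0^{-1}c$, and thus $\mathcal KT_J^{-1}c=-i\Sigma j_1c$. Therefore

$$\partial_t\log\mathcal W=\operatorname{Tr}\mathcal KT_J^{-1}=-i\operatorname{tr}\Sigma j_1=H-i\operatorname{tr}\Sigma\psi_1^\infty .$$

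The last term is holomorphic, and the lemma follows. ∎

## Appendix B. Proof of Lemma 3

Put

$$r(\sigma)=\prod_j\frac{\sigma-\nu_j-g}{\sigma-\nu_j}=1-g\sum_j\frac{f_j^-}{\sigma-\nu_j}.$$

Expansion at infinity gives $\sum_jf_j^-=N$. The values of $r$ at the points $\nu_k+g$ give $\sum_jf_j^-\mathcal C_{jk}=1$. Its divided differences at these points give $\sum_j\mathcal C_{jk}f_j^-\mathcal C_{jl}=\delta_{kl}/f_k^+$. Let $\mathcal P$ be the rank one matrix with entries $\mathcal P_{jk}=f_k^-$. Then

$$(\mathcal C^{-1})_{kj}=f_k^+\mathcal C_{jk}f_j^-,\qquad \mathcal C\hat\nu\,\mathcal C^{-1}=\hat\nu-g(I-\mathcal P).\tag{B.1}$$

Consider the Mellin–Barnes integrals

$$F_{jk}(x)=\frac1{2\pi i}\int\frac{\varphi_k(\sigma)\,x^\sigma}{\sigma-\nu_j}\,d\sigma,\qquad \varphi_k(\sigma)=\frac{\pi g}{\sin\pi(\sigma-\nu_k-g)}\prod_l\frac{\Gamma(1+\nu_l-\sigma)}{\Gamma(1+\nu_l+g-\sigma)}.$$

The contour runs upwards. It has the points $\nu_l+\mathbb Z_{\ge0}$ on its right and the points $\nu_k+g-\mathbb Z_{\ge0}$ on its left. The integrals converge for $|\arg x|<\pi$.

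We have $\varphi_k(\sigma+1)=-r(\sigma)\varphi_k(\sigma)$, and shifting the contour by one crosses no pole of $\varphi_k$. Therefore

$$x\,\partial_xF=\Big(\hat\nu+\frac{x}{1+x}\,g\mathcal P\Big)F.$$

The residues on the two sides of the contour give

$$\begin{aligned}F&=(I+O(x))\,x^{\hat\nu}\,\hat c^+e^{i\pi\hat\nu}Ke^{-i\pi\hat\nu},&&x\to0,\\ F&=(\mathcal C+O(x^{-1}))\,\hat c^-x^{\hat\nu+g},&&x\to\infty,\end{aligned}\tag{B.2}$$

where the corrections are power series.

Now take $x=(\frac12-\lambda)/(\frac12+\lambda)$ and define the two blocks of $Y_D$ by

$$\begin{aligned}Y_{D,1}&=e^{i\pi\theta/2}\big(\tfrac12-\lambda\big)^{\theta/2}\big(\tfrac12+\lambda\big)^{\theta/2+g}F(x)\,e^{i\pi\hat\nu}K^{-1},\\ Y_{D,2}&=\big(\lambda-\tfrac12\big)^{-\hat\nu^+}\big(\lambda+\tfrac12\big)^{\hat\nu^-}.\end{aligned}$$

The first block is continued from the segment $(-\frac12,\frac12)$ to the upper half-plane. In the second the arguments lie in $(0,\pi)$ there. On the segment $\xi_+=e^{i\pi}(\frac12-\lambda)$ and $\xi_-=e^{-i\pi}(\frac12+\lambda)$. So (B.2) gives the local formulas in (26) and (27).

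The first block solves the Fuchsian system

$$\partial_\lambda Y_{D,1}=\Big(\frac{\hat\nu^+}{\lambda-\frac12}-\frac{\mathcal C\hat\nu^-\mathcal C^{-1}}{\lambda+\frac12}\Big)Y_{D,1}.$$

Its Frobenius recursions show that the Taylor coefficients of $\Pi_\pm$ and of their inverses are rational in $\nu$. For $N=1$ these coefficients are binomial coefficients.

By (B.1), the sum of the two residues is $\theta+g-g\mathcal P$. It has the same non-resonant spectrum as $\Lambda_1$. Hence $\mathcal GY_D=(I+O(\lambda^{-1}))\lambda^{\Lambda'}$ for a constant $\mathcal G$ and a matrix $\Lambda'$ obeying (3). The monodromy at infinity is $M_+M_-$, so $\Lambda'=\Lambda$ by the uniqueness in Lemma 1. ∎

## Appendix C. The coefficients $\eta_1$ and $\eta_2$

### C.1. Reduction to a quartic average

Since $H_t=-\frac12\operatorname{tr}W^2$, equation (1) gives

$$H_{ttt}-4tH_t+2H+3\operatorname{tr}W^4=0.$$

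Put $r=s/2$, $w=(-t)^{1/4}W$ and $h=\operatorname{tr}w^4$, and write $\langle h\rangle=h^{(0)}+h^{(1)}/r+\dots$. Average the identity above, using $H=-2(-t)^{1/2}\hat H$ and $\eta_0=ip_1$. The orders $s^{-1}$ and $s^{-2}$ give

$$\eta_1=\tfrac13h^{(0)},\qquad \eta_2=\tfrac i{18}p_1+\tfrac13h^{(1)}.\tag{C.1}$$

The matrix $w$ satisfies

$$w_{rr}+w=\frac4{3r}w^3-\frac5{36r^2}w.$$

Write $w=a+\bar a$ with $a=\frac12(w-iw_r)$ and $\bar a=\frac12(w+iw_r)$. The bar is only a label. Use the Poisson bracket $\{a_{ij},\bar a_{kl}\}=\delta_{il}\delta_{jk}$. Give $a$ weight $1$ and $\bar a$ weight $-1$, and let a subscript denote the component of given weight. The trace $F$ of a polynomial of weight $m$ obeys

$$F_r=imF-\frac i{6r}\{F,h\}+\frac{5i}{144r^2}\{F,\operatorname{tr}w^2\}.\tag{C.2}$$

By (36), $\langle F\rangle$ has a differentiable expansion in $1/r$. Denote its leading term by $\langle F\rangle^{(0)}$. Since $\langle F\rangle_r=O(r^{-2})$, averaging (C.2) yields

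$$\begin{aligned}\langle F\rangle&=\frac{\langle\{F,h_{-m}\}\rangle^{(0)}}{6mr}+O(r^{-2})&&\text{if } m\ne0,\\ \langle\{F,h_0\}\rangle^{(0)}&=0&&\text{if } m=0.\end{aligned}\tag{C.3}$$

Now take $F=h_0$ in (C.2). We have $\{h_0,\operatorname{tr}a\bar a\}=0$, so (C.3) and the Jacobi identity give

$$\langle h_0\rangle_r=-\frac i{36r^2}\sum_{m>0}\frac1m\big\langle\{h_0,\{h_m,h_{-m}\}\}\big\rangle^{(0)}+O(r^{-3})=O(r^{-3}).$$

Thus $\langle h_0\rangle$ has no $1/r$ term, and

$$h^{(0)}=\langle h_0\rangle^{(0)},\qquad h^{(1)}=\big\langle\tfrac16\{h_2,h_{-2}\}+\tfrac1{12}\{h_4,h_{-4}\}\big\rangle^{(0)}.$$

The brackets are

$$\{h_m,h_{-m}\}=16\operatorname{tr}\big[(w^3)_{m-1}(w^3)_{1-m}-(w^3)_{m+1}(w^3)_{-m-1}\big].$$

Put $\mathsf n=a\bar a$ and $\mathsf n'=\bar aa$. Collecting cyclic words, we find that at leading order

$$\begin{aligned}h^{(0)}&=\big\langle4\operatorname{tr}\mathsf n\mathsf n'+2\operatorname{tr}\mathsf n^2\big\rangle,\\ h^{(1)}&=\big\langle4\operatorname{tr}a^3\bar a^3+8\operatorname{tr}\mathsf n\mathsf n'(\mathsf n+\mathsf n')+\tfrac83\operatorname{tr}\mathsf n^3\big\rangle.\end{aligned}\tag{C.4}$$

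### C.2. Evaluation

By (38), at leading order

$$a=\frac i{\sqrt2}\begin{pmatrix}0&\hat X\\ \mathcal C^{-1}&0\end{pmatrix},\qquad \bar a=-\frac1{\sqrt2}\begin{pmatrix}0&\mathcal C\hat\nu^-\\ \hat\nu^+\hat X^{-1}&0\end{pmatrix}.$$

With $\tilde\nu=\mathcal C\hat\nu\,\mathcal C^{-1}$, this gives

$$\mathsf n=-\tfrac i2\operatorname{diag}(\hat\nu^+,\hat\nu^-),\qquad \mathsf n'=-\tfrac i2\operatorname{diag}\big(\tilde\nu-\tfrac\theta2,\hat\nu^+\big).$$

By (B.1), the matrix $D=\hat\nu-\tilde\nu$ satisfies $D^2=(N-1)g^2-(N-2)gD$. Taking the traces of $D^2$ and of $(\hat\nu+\tilde\nu)D^2$, we obtain

$$\operatorname{tr}\hat\nu\tilde\nu=p_2-\tfrac12N(N-1)g^2,\qquad \chi:=\operatorname{tr}(\hat\nu^2\tilde\nu+\hat\nu\tilde\nu^2)=2p_3-2(N-1)g^2p_1.$$

The first line of (C.4) becomes

$$h^{(0)}=-3p_2+\tfrac14N\theta^2+\tfrac12N(N-1)g^2.$$

The three traces in the second line are

$$\begin{aligned}\operatorname{tr}a^3\bar a^3&=\tfrac i8\big(\chi-\tfrac12\theta^2p_1\big),\\ \operatorname{tr}\mathsf n\mathsf n'(\mathsf n+\mathsf n')&=\tfrac i8\big(\chi+2p_3-\theta^2p_1\big),\\ \operatorname{tr}\mathsf n^3&=\tfrac i8\big(2p_3+\tfrac32\theta^2p_1\big).\end{aligned}$$

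Hence

$$h^{(1)}=\tfrac i{12}\big(68p_3-9\theta^2p_1-36(N-1)g^2p_1\big).$$

Substitution into (C.1) gives (45). ∎
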